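\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}^4}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}_-}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}

\begin{document}
\title{Tangent maps and length of eigenframe defects in the Q-tensor model}
\author{Claude}
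\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenframe defects of minimizers of the Landau--de Gennes energy in the unit ball of $\R^3$ under the constraint $|Q|=1$. We determine exactly which polynomials arise as tangent maps at negative uniaxial points. Outside a finite subset of the defect set, the tangent map is planar and has at most four angular modes. Every profile in our list occurs along a circle for some minimizer, so there are minimizing disclination rings of every half-integer degree. For an open dense set of boundary data, the defect set is a smooth link of half-degree lines. Finally, the length of the defect set admits no a priori bound: it can tend to infinity along a smoothly convergent sequence of boundary data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical formulation and main results}

The molecules of a nematic liquid crystal tend to point in a common direction, and a defect is a place where this direction cannot be assigned continuously. In the Oseen--Frank and Ericksen theories, defects are singularities of a director field. In the Landau--de Gennes theory, the order parameter takes values in the space $\mathcal Q_0$ of symmetric traceless $3\times3$ matrices. Equilibria are then real analytic, and defects have to be read from the eigenvectors.

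Let $\Sf$ be the unit sphere of $\mathcal Q_0$ for the product $A:B=\tr(AB)$. The signed biaxiality of $Q\in\Sf$ is $\beta(Q)=\sqrt6\tr Q^3\in[-1,1]$. The two largest eigenvalues coincide exactly on the surface $\cN=\{\beta=-1\}$ of negative uniaxial tensors. As in \cite{DMP1,GW}, we consider minimizers in $H^1(B_1,\Sf)$ of
\begin{equation}\label{energy}
\cE(Q)=\int_{B_1}\Big(\frac12|\na Q|^2+\frac1{3\sqrt6}\big(1-\beta(Q)\big)\Big)\,dx,\qquad Q=G\ \text{ on }\pa B_1.
\end{equation}
We call the datum $G:\pa B_1\to\Sf$ \emph{admissible} if it is real analytic, $\beta(G)>-1$, and its leading unit eigenvector has nonzero degree. This is the boundary condition of \cite{GW}.

For such data, minimizers are analytic on $\overline B_1$, and $\cZ(Q):=Q^{-1}(\cN)$ is a compact nowhere dense subset of $B_1$. By the eigenframe we mean the unordered triple of eigenlines, which is defined wherever $|\beta(Q)|<1$. The \emph{defect set} is
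\[
\cS(Q):=\{x\in\cZ(Q):\ \text{the eigenframe has no limit at }x\}.
\]
As in \cite{GW}, a mere exchange of two eigenvalues is not a defect. If one instead calls $x$ a defect when no continuous eigenframe exists near $x$, one obtains the closure of $\cS(Q)$. By Theorem \ref{thm1}, this adds finitely many points.

Near a point of $\cZ(Q)$, the smallest eigenvalue has an analytic unit eigenvector $\bp$. In an analytic orthonormal frame of $\bp^\perp$, the traceless part of $Q|_{\bp^\perp}$ is $\left(\begin{smallmatrix}\omega_1&\omega_2\\ \omega_2&-\omega_1\end{smallmatrix}\right)$. The \emph{tangent map} $P$ is the first nonzero homogeneous Taylor term of $\omega=\omega_1+i\omega_2$, and $k\ge1$ denotes its degree. It is the blow-up limit $\bar U$ of \cite{GW} in complex notation. A change of frame multiplies $P$ by a unimodular constant and possibly conjugates it.

Geng and Wang \cite{GW} showed that $\cS(Q)$ is countably $1$-rectifiable, that $P$ depends on two variables at $\mathcal H^1$-almost every point, and that $P$ solves a Poisson equation with a source depending on $\bp$. Aubertin \cite{Au} then proved that $\cS(Q)$ lies in finitely many analytic submanifolds of dimension at most one. We address three questions that remain. Which polynomials are tangent maps? Does $\cS(Q)$ consist of smooth half-degree loops? Is its length controlled by the data?

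Let $\cP_d$ be the space of complex homogeneous harmonic polynomials of degree $d$ on $\R^3$. The dot product on $\C^3$ is bilinear.

\begin{theorem}\label{thm1}
Let $Q$ be a minimizer of \eqref{energy} with admissible datum.

{\rm(a)} At every point of $\cZ(Q)$, the tangent map has the form
\begin{equation}\label{list}
P=h+f^2\qquad\text{or}\qquad P=h+(\xi\cdot x)^jg .
\end{equation}
Here $h\in\cP_k$, $f\in\cP_{k/2}$ (with $f=0$ if $k$ is odd), $1\le j<k/2$, $g\in\cP_{k-j}$, and $\xi\in\C^3$ satisfies $\xi\cdot\xi=0$.

{\rm(b)} The set $\cS(Q)$ is a disjoint union of finitely many points and finitely many analytic arcs of finite length, and $k$ is constant on each arc. At each point of an arc there are orthonormal coordinates $(y_1,y_2,t)$, with the $t$-axis tangent to the arc, in which $P$ is one of the following functions of $z=y_1+iy_2$:
\begin{align}
&az^k+bz^{k-1}\bar z+cz\bar z^{k-1}+d\bar z^k,&&k\ge1;\tag{I}\\
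&az^k+c|z|^k+d\bar z^k,&&k=2j\ge4;\tag{II}\\
&az^k+bz^{k-1}\bar z+cz^j\bar z^{j+1}+d\bar z^k,&&k=2j+1\ge5,\ b\ne0.\tag{III}
\end{align}
The coefficients $a,b,c,d$ are complex.

{\rm(c)} Conversely, let $P\neq0$. If $P$ has the form \eqref{list}, it is the tangent map at some point of $\cZ(Q)$, for some minimizer $Q$ with admissible datum. If $P$ has the form {\rm(I)}, {\rm(II)} or {\rm(III)}, it is the tangent map at every point of a circle in $\cZ(Q)$, for some such $Q$. The point or circle lies in $\cS(Q)$ whenever $P$ is not a complex multiple of a real polynomial.
\end{theorem}

The choice $P=z^k$ gives a minimizing ring around which the leading eigenvector winds by $k/2$. Every quadratic form occurs at a defect or exchange point. For instance, $x_1^2+x_2^2+ix_3^2$ gives an isolated defect, and $z\operatorname{Re}z$ gives a defect circle whose tangent maps vanish on a plane. The assertion in \cite[Proposition 4.3]{GW} that the nodal set of a tangent map is always a line therefore needs correction. Our proofs do not rely on \cite{GW}. When $P$ is a multiple of a real polynomial, we do not decide whether the point in (c) can be chosen in $\cS(Q)$.

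All these degenerate defects are exceptional.

\begin{theorem}\label{thm2}
The admissible data for which every minimizer is transverse to $\cN$ form an open dense subset of all admissible data, in the $C^\infty$ topology. For such data, $\cS(Q)=\cZ(Q)$ is a nonempty finite union of disjoint closed analytic curves. On these curves $k=1$, and the leading eigenvector winds by $\pm\frac12$ around each of them.
\end{theorem}

The vanishing order $k$ is bounded in \cite[Lemma 4.1]{GW} in terms of $\|Q\|_{C^1}$ and $\min\beta(G)$. No such bound holds for the length.

\begin{theorem}\label{thm3}
There are admissible data $G_m$ and $G_*$, with unique minimizers $Q_m$ and $Q_*$, and a constant $c>0$, such that:
\begin{enumerate}
\item $G_m\to G_*$ in $C^\infty(\pa B_1)$ and $Q_m\to Q_*$ in $C^2(\overline B_1)$;
\item $Q_m$ is transverse to $\cN$, the set $\cS(Q_m)$ has at least $m$ components, and $\mathcal H^1(\cS(Q_m))\ge cm$;
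\item $\mathcal H^2(\cZ(Q_*))>0$.
\end{enumerate}
\end{theorem}

The classification comes from the equation for $\bp$. A stereographic coordinate $u$ of $\bp$ is harmonic up to order $k$, and $\Delta P$ is a Taylor term of $2\sqrt6\,\na u\cdot\na u$. When $k$ is large, $u$ is therefore close to a harmonic morphism, and these are rigid in dimension three. For the converse, we build boundary data with a unique minimizer and control its Taylor expansion at a point close to the boundary.

\subsection{Related results}

Dipasquale, Millot and Pisante \cite{DMP1,DMP2} proved regularity for \eqref{energy} and studied the topology of the level sets of $\beta$. Yu \cite{Yu} and Tai and Yu \cite{TY} constructed half-degree rings within symmetry classes. Di Fratta, Slastikov and Zarnescu \cite{DSZ} recently proved that minimizers of the Dirichlet energy with radial data are axially symmetric. In the Ericksen model, minimizing defect lines have locally finite length \cite{Al}.

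Aubertin's theorem holds for all analytic symmetric matrix fields and builds on \cite{KP,PR}. The finiteness statement in Theorem \ref{thm1}(b) is essentially a consequence of it. We include a short proof, but the new content of that theorem is the two lists and their converse. For critical sets of scalar elliptic equations, codimension two measure bounds in terms of the frequency are known \cite{HHL}. Theorem \ref{thm3} shows that eigenframe defects behave differently.

Several of our tools are classical. We use Jacobi's construction of harmonic morphisms and the Bernstein theorem of Baird and Wood \cite{BW1,BW2}. The link between uniaxial solutions and conformal directors appears, in two dimensions, in \cite{DRSZ}. Section \ref{sec:generic} combines Runge approximation \cite{Lax} with parametric transversality, in the spirit of \cite{Uh}. Runge approximation is used to prescribe zero sets of solutions of linear equations in \cite{EP}. Lemma \ref{lem:unique} adapts the hemisphere uniqueness arguments of \cite{JK,SS,INSZ} to a moving hemisphere and a nonconvex potential.

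Section \ref{sec:prelim} derives the equations for $\bp$ and $\omega$. Theorem \ref{thm1}(a),(b) is proved in Section \ref{sec:class}, and Theorem \ref{thm2} in Section \ref{sec:generic}. Sections \ref{sec:real} and \ref{sec:long} contain the proofs of Theorem \ref{thm1}(c) and Theorem \ref{thm3}.

\section{Preliminaries}\label{sec:prelim}

We write $T_dw$ for the homogeneous Taylor term of degree $d$ of $w$ at the point under consideration, which we usually translate to the origin. The Euler--Lagrange equation of \eqref{energy} is
\begin{equation}\label{EL}
-\Delta Q=|\na Q|^2Q+F(Q),\qquad F(Q):=Q^2-\tfrac13\Id-(\tr Q^3)Q .
\end{equation}
For $A,B\in\mathcal Q_0$ we have $\tr A^4=\frac12|A|^4$, so the traceless part of $A^2$ has norm $|A|^2/\sqrt6$. Hence
\begin{equation}\label{alg}
|\tr(BA^2)|\le |B||A|^2/\sqrt6,\qquad |F|\le1/\sqrt6\ \text{ on }\Sf .
\end{equation}

\begin{prop}\label{prop:reg}
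Minimizers with analytic datum are analytic on $\overline B_1$. If $G_n,G$ are analytic, $G_n\to G$ in $C^3$, and $Q_n$ is a minimizer for $G_n$, then a subsequence converges in $C^{2,1/2}(\overline B_1)$ to a minimizer for $G$.
\end{prop}

\begin{proof}
The first statement is \cite[Theorem 1.2]{DMP1}. Let $Q'$ be a minimizer for $G$ and let $V_n$ be the harmonic extension of $G_n-G$. Comparison with $(Q'+V_n)/|Q'+V_n|$ gives $\limsup\cE(Q_n)\le\cE(Q')$. So a subsequence converges strongly in $H^1$ to a minimizer for $G$. The limit is smooth. Hence $r^{-1}\int_{B_r(x)\cap B_1}|\na Q_n|^2$ is small for a fixed small $r$, all $x$ and all large $n$. The interior and boundary $\e$-regularity theorems \cite{SU1,SU2}, in the form with a potential \cite{DMP1}, and elliptic estimates then give a uniform $C^{2,3/4}$ bound.
\end{proof}

Fix an orthonormal frame $(\bff_1,\bff_2,\bff_3)$. For $u=u_1+iu_2$, set
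\[
\bp=\frac{2u_1\bff_1+2u_2\bff_2+(1-|u|^2)\bff_3}{1+|u|^2},\qquad
\bv_l=\frac{1+|u|^2}2\,\pa_{u_l}\bp,\qquad \bv=\bv_1+i\bv_2 .
\]
Then $(\bv_1,\bv_2,\bp)$ is orthonormal. The formula
\begin{equation}\label{chart}
Q=-\sigma\big(\bp\otimes\bp-\tfrac13\Id\big)+\operatorname{Re}(\bar\omega\,\bv\otimes\bv),\qquad \sigma=\sqrt{\tfrac32(1-2|\omega|^2)},
\end{equation}
defines analytic coordinates $(u,\omega)\in\C^2$ on $\Sf$ near the point of $\cN$ with axis $\bff_3$. When studying a point of $\cZ(Q)$, we take $\bff_3=\bp(0)$, so that $u(0)=\omega(0)=0$.

The eigenvalues of \eqref{chart} are $\sigma/3\pm|\omega|$ and $-2\sigma/3$, and $1+\beta$ is comparable to $|\omega|^2$. The leading eigenvector makes the angle $\frac12\arg\omega$ with $\bv_1$. Thus $\cZ(Q)=\{\omega=0\}$ locally, and a point of this set lies in $\cS(Q)$ exactly when $\omega^2/|\omega|^2$ has no limit there.

\begin{lemma}\label{lem:elem}
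{\rm(i)} If the tangent map at a point is not a multiple of a real polynomial, the point lies in $\cS(Q)$.

{\rm(ii)} If $\omega$ is defined on a planar rectangle, does not vanish on its boundary, and has nonzero winding number there, then the rectangle meets $\cS(Q)$.

{\rm(iii)} If a smooth function $w$ vanishes to order at least $d\geq 1$ at each point of a curve tangent to the $t$-axis at $0$, then $\pa_tT_dw=0$.
\end{lemma}

\begin{proof}
In (i), the radial limits $P^2/|P|^2$ depend on the direction. If (ii) failed, $\omega^2/|\omega|^2$ would extend continuously to the rectangle and would have winding number zero. For (iii), differentiate $D^{d-1}w=0$ along the curve.
\end{proof}

\begin{lemma}\label{lem:system}
Let $Q$ be a smooth solution of \eqref{EL} with $u(0)=0$ and $\omega=O(|x|^k)$ for some $k\ge1$. Then
\begin{equation}\label{system}
\Delta\omega=2\sqrt6\,\na u\cdot\na u+O(|x|^{k-1}),\qquad \Delta u=O(|x|^{k-1}).
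\end{equation}
\end{lemma}

\begin{proof}
We contract \eqref{EL} with $\bv\otimes\bv$ and with $\bv\otimes\bp$, using $\bv\cdot\bv=\bv\cdot\bp=0$ and $\bv\cdot\bar\bv=2$. Both contractions annihilate $\Id$ and $\bp\otimes\bp$, and both are $O(|\omega|)$ on $Q$ and $Q^2$. Moreover,
\[
\Delta Q=-\Delta\sigma\,\big(\bp\otimes\bp-\tfrac13\Id\big)-\tfrac{\sqrt6}2\Delta(\bp\otimes\bp)+\operatorname{Re}(\Delta\bar\omega\,\bv\otimes\bv)+O(|\omega|+|\na\omega|).
\]
The stereographic formulas give
\begin{align*}
\bv^T\Delta(\bp\otimes\bp)\bv&=2\sum_l(\bv\cdot\pa_l\bp)^2=\frac{8\,\na u\cdot\na u}{(1+|u|^2)^2},\\
\bv^T\Delta(\bp\otimes\bp)\bp&=\bv\cdot\Delta\bp=\frac2{1+|u|^2}\Big(\Delta u-\frac{2\bar u\,\na u\cdot\na u}{1+|u|^2}\Big).
\end{align*}
Therefore
\[
\Delta\omega=\frac{2\sqrt6\,\na u\cdot\na u}{(1+|u|^2)^2}+O(|x|^{k-1}),\qquad
\Delta u=\frac{2\bar u\,\na u\cdot\na u}{1+|u|^2}+O(|x|^{k-1}).
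\]
The first equation gives $\na u\cdot\na u=O(|x|^{\max(k-2,0)})$. Since $u=O(|x|)$, \eqref{system} follows.
\end{proof}

\section{Classification of tangent maps}\label{sec:class}

Fix a point of $\cZ(Q)$. Let $j\in\{1,2,\dots,\infty\}$ be the vanishing order of $u$ there, and let $f=T_ju$ if $j<\infty$. Equivalently, $\na(\bp\otimes\bp)$ vanishes to order $j-1$. By \eqref{system}, $T_du$ is harmonic for $d\le k$, and for $k\ge2$,
\begin{equation}\label{source}
2\sqrt6\,\na u\cdot\na u=\Delta P+O(|x|^{k-1}).
\end{equation}
The next proposition contains Theorem \ref{thm1}(a).

\begin{prop}\label{prop:point}
If $2j>k$, then $P$ is harmonic. If $2j=k$, then $P-\sqrt6f^2$ is harmonic. If $2j<k$, then $f=\gamma z^j$ in suitable orthonormal coordinates, and $P-fg$ is harmonic for some $g\in\cP_{k-j}$.
\end{prop}

\begin{proof}
The first two cases follow from \eqref{source} and $\Delta f^2=2\na f\cdot\na f$. Let $2j<k$. Then \eqref{source} gives $\na f\cdot\na f=0$. By \cite{BW1}, a nonconstant $f:\R^3\to\C$ with $\Delta f=\na f\cdot\na f=0$ is an orthogonal projection onto a plane followed by a holomorphic or antiholomorphic function. So $f=\gamma z^j$ with $\gamma\ne0$, in orthonormal coordinates $(y_1,y_2,t)$ with $z=y_1+iy_2$.

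We compare $u$ with Jacobi's solutions of the same two equations. Let $\mathsf A(w)=\gamma w^j+O(w^{j+1})$ and $\mathsf B(w)=O(w)$ be polynomials. Put $\xi(w)=(1-\mathsf B^2,\,i(1+\mathsf B^2),\,-2\mathsf B)$, and define $w(x)=z+O(|x|^2)$ near $0$ by
\[
w=\xi(w)\cdot x=z-2\mathsf B(w)t-\mathsf B(w)^2\bar z .
\]
Then $\na w=\xi/(1-\xi'\cdot x)$. Since $\xi\cdot\xi=\xi\cdot\xi'=0$, we get $\na w\cdot\na w=\Delta w=0$. Hence $\varphi=\mathsf A(w)$ satisfies
\[
\Delta\varphi=\na\varphi\cdot\na\varphi=0,\qquad\varphi=f+O(|x|^{j+1}).
\]
Let $m>j$. Adding $aw^m$ to $\mathsf A$ changes $\varphi$ by $az^m+O(|x|^{m+1})$. Adding $bw^{m-j}$ to $\mathsf B$ changes $w$ by $-2btz^{m-j}+O(|x|^{m-j+2})$, and so changes $\varphi$ by $-2j\gamma b\,tz^{m-1}+O(|x|^{m+1})$.

Suppose that $u-\varphi=g+O(|x|^{m+1})$, where $g$ is homogeneous of degree $m$ and $j<m\le k-j$. This holds initially with $m=j+1$. Then $g\in\cP_m$ and
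\begin{equation}\label{induct}
\na u\cdot\na u=\na(u-\varphi)\cdot\na(u+\varphi)=2\na f\cdot\na g+O(|x|^{m+j-1}),
\end{equation}
where $\na f\cdot\na g=2j\gamma z^{j-1}\pa_{\bar z}g$. If $m<k-j$, then \eqref{source} forces $\pa_{\bar z}g=0$. As $g$ is harmonic, it is a combination of $z^m$ and $tz^{m-1}$. We absorb it into $\varphi$ and increase $m$ by one. When $m=k-j$, \eqref{source} and \eqref{induct} give $\Delta P=2\sqrt6\,\Delta(fg)$.
\end{proof}

Along an arc, one coefficient of the tangent map is determined by the curvature.

\begin{lemma}\label{lem:curv}
Let $j\ge2$, and let $C$ be a smooth curve of the form $z=\kappa t^2+O(t^3)$. Suppose that at each point of $C$, $\omega$ vanishes to order at least $2j+1$ and $\na u$ to order at least $j-1$. Suppose also that $T_ju=\gamma z^j$ with $\gamma\ne0$. Let $\mu$ be the coefficient of $\bar z^{j+1}$ in $T_{j+1}u$. Then, for some $a,d\in\C$,
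\[
T_{2j+1}\omega=az^{2j+1}+\tfrac{\sqrt6}2\gamma^2\kappa\,z^{2j}\bar z+2\sqrt6\,\gamma\mu\,z^j\bar z^{j+1}+d\bar z^{2j+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{system}, $g=T_{j+1}u$ is harmonic and
\begin{equation}\label{odd}
\Delta T_{2j+1}\omega=8\sqrt6\,j\gamma z^{j-1}\pa_{\bar z}g .
\end{equation}
By Lemma \ref{lem:elem}(iii), $T_{2j+1}\omega$ is independent of $t$. So the harmonic polynomial $\pa_{\bar z}g$ is a combination of $z^j$ and $\bar z^j$. Therefore
\[
g=\alpha\big(z^j\bar z-2jz^{j-1}t^2\big)+\mu\bar z^{j+1}+a'z^{j+1}+b'tz^j .
\]
Along $C$ we have $0=\pa_z^{j-1}u=j!\,(\gamma\kappa-2\alpha)t^2+O(t^3)$. Thus $\alpha=\gamma\kappa/2$, and solving \eqref{odd} in the variables $z,\bar z$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Since $Q$ is analytic on $\overline B_1$, any set defined from $Q$ by a first order formula is definable in the o-minimal structure $\R_{\rm an}$. Such sets have finite decompositions into analytic cells, and bounded definable curves have finite length \cite{DM}. The set $\cS(Q)$ is definable. The order $k$ is finite and upper semicontinuous on $\cZ(Q)$, hence bounded. So we can decompose $\cS(Q)$ into cells on which $k$ and $\min(j,k)$ are constant.

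No cell contains a piece of an analytic surface $\{s=0\}$, with $s$ a local coordinate. Otherwise we could write $\omega=s^m\tilde\omega$ with $\tilde\omega\not\equiv0$ on the surface. Then $\omega^2/|\omega|^2=\tilde\omega^2/|\tilde\omega|^2$ would have a limit at some point of it. So the cells are points and arcs.

The set $\cZ(Q)$ contains no line segment. If it did, analyticity would give $\beta(Q)=-1$ on the whole chord, contrary to $\beta(G)>-1$. Hence each arc has finitely many points of zero curvature, and we make these separate cells.

Fix a point of an arc. By Lemma \ref{lem:elem}(iii), $P$ is independent of $t$. If $j=1$ or $2j>k$, Proposition \ref{prop:point} gives $\Delta^2P=0$, which is (I).

Now let $2\le j\le k/2$. Lemma \ref{lem:elem}(iii) applied to $\na u$ shows that $\pa_tf$ is constant, hence zero. So $f=\gamma z^j+\gamma'\bar z^j$. If $k=2j$, Proposition \ref{prop:point} gives (II). If $k>2j$, then $\na f\cdot\na f=0$ gives $\gamma\gamma'=0$. After reversing $y_2$ if necessary, $f=\gamma z^j$. Lemma \ref{lem:curv} applies with $\kappa\ne0$. It shows that $T_{2j+1}\omega\ne0$, so $k=2j+1$ and $P$ has the form (III).
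\end{proof}

\section{Generic boundary data}\label{sec:generic}

Let $Q$ be a minimizer with analytic datum $G$. The linearization $L$ of \eqref{EL} at $Q$ acts on sections of $Q^*T\Sf$. It is formally self-adjoint, its principal part is $\Delta$, and its coefficients are analytic on $\overline B_1$. For a polynomial $a:\R^3\to\mathcal Q_0$, we set on $\pa B_1$
\[
a^\top=a-(a:G)G,\qquad G_a=\frac{G+a^\top}{|G+a^\top|}.
\]

\begin{lemma}\label{lem:runge}
{\rm(i)} For each section $\Xi\in C^{1/2}(\overline B_1)$ there are a polynomial $a$ and a solution $\Phi\in C^{2,1/2}$ of $L\Phi=\Xi$ with $\Phi=a^\top$ on $\pa B_1$.

{\rm(ii)} Let $\Sigma\subset B_1$ be compact and of Lebesgue measure zero, with $B_1\setminus\Sigma$ connected. Every continuous section over $\Sigma$ is a uniform limit of solutions of $L\Phi=0$ whose boundary values have the form $a^\top$.
\end{lemma}

\begin{proof}
Let $K$ be the finite dimensional kernel of $L$ with zero boundary values. For a section $\Psi$ vanishing on $\pa B_1$, put $\Lambda_\Psi(a)=\int_{\pa B_1}a:\pa_\nu\Psi$. Suppose that $L\Psi=0$ near $\pa B_1$ and $\Lambda_\Psi=0$. Then $\pa_\nu\Psi=0$ by density of polynomials, and $\Psi=0$ near $\pa B_1$ by Holmgren's theorem. In particular, by analyticity, $\Psi\mapsto\Lambda_\Psi$ is injective on $K$.

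By the Fredholm alternative, the problem in (i) is solvable if $\Lambda_\Psi(a)=-\int\Xi:\Psi$ for all $\Psi\in K$. Injectivity lets us choose such an $a$.

For (ii), let $\mathfrak m$ be a vector measure on $\Sigma$ that annihilates all the solutions in question. It annihilates $K$, so there is $\Psi\in L^2$ with $L\Psi=\mathfrak m$ and zero boundary values. This $\Psi$ is smooth on $\overline B_1\setminus\Sigma$ and analytic in $B_1\setminus\Sigma$. By Green's formula, $\Lambda_\Psi(a)=0$ whenever $\Lambda_{\Psi'}(a)=0$ for all $\Psi'\in K$. After subtracting an element of $K$ from $\Psi$, we thus have $\Lambda_\Psi=0$. Hence $\Psi$ vanishes near $\pa B_1$, and then on $B_1\setminus\Sigma$. So $\Psi=0$ almost everywhere and $\mathfrak m=0$. The Hahn--Banach theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Openness follows from Proposition \ref{prop:reg}. For density, fix an admissible $G$, and let $V_d$ be the space of polynomials $a$ of degree at most $d$.

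Near a minimizer $Q^0$ for $G$, write maps as $(Q^0+\Phi)/|Q^0+\Phi|$ with $\Phi:Q^0=0$. Equation \eqref{EL} with datum $G_a$ becomes a smooth equation for $(\Phi,a)\in C^{2,1/2}\times V_d$. Its linearization
\[
(\Phi,a)\longmapsto\big(L\Phi,\ \Phi|_{\pa B_1}-a^\top\big)
\]
is Fredholm of index $\dim V_d$. By Lemma \ref{lem:runge}(i), it is surjective for large $d$. By Lemma \ref{lem:runge}(ii) with $\Sigma=\{x\}$, evaluation at $x$ maps its kernel onto $T_{Q^0(x)}\Sf$ for large $d$. These properties are open in $(Q^0,x)$ and persist when $d$ increases. By compactness, one $d$ works for all minimizers $Q^0$ and all $x\in\cZ(Q^0)$.

Thus the solutions $(Q,a)$ close to the set of pairs $(Q^0,0)$ form a manifold $\mathcal M$ of dimension $\dim V_d$. On $\mathcal M\times B_1$, the map $(Q,a,x)\mapsto Q(x)$ is transverse to $\cN$. Let $\mathcal M'$ be the preimage of $\cN$. By Proposition \ref{prop:reg}, $\mathcal M$ contains $(Q,a)$ for every minimizer $Q$ for $G_a$, once $a$ is small.

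By Sard's theorem, almost every $a$ is a regular value of both projections $\mathcal M\to V_d$ and $\mathcal M'\to V_d$. For such $a$, the first projection is a local diffeomorphism at each $(Q,a)$. So $(Q,a)$ is a regular value of $\mathcal M'\to\mathcal M$, which means that $Q$ is transverse to $\cN$. Since $G_a$ is admissible for small $a$, density follows.

If $Q$ is transverse, $d\omega$ has rank two on $\cZ(Q)$. Hence $\cZ(Q)$ is a compact analytic curve, $k=1$, and $\omega$ has winding number $\pm1$ around the curve. Lemma \ref{lem:elem}(i) gives $\cS(Q)=\cZ(Q)$. If this set were empty, the leading eigenvector would extend continuously to $\overline B_1$ and would have degree zero on $\pa B_1$.
\end{proof}

\section{Minimizers with prescribed tangent maps}\label{sec:real}

\subsection{A uniqueness criterion}
Let $\ell(x)=|\frac12(1-|x|^2)+ix_3|$. On $\overline B_1$, this function vanishes exactly on the equator of $\pa B_1$.

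\begin{lemma}\label{lem:unique}
Let $N:\overline B_1\to\Sf$ be smooth, with $\ell^2(|\na N|^2+|\Delta N|)\le10^{-5}$. Let $G$ be analytic, with $G:N>\frac13$ on $\pa B_1$. Then the minimizer $Q$ is unique, $Q:N\ge\frac1{50}$, and $L$ has trivial Dirichlet kernel.
\end{lemma}

\begin{proof}
Put $q=100|\na N|^2+|\Delta N|$, and solve $-\Delta\psi_0=q$ with zero boundary values. The function $\vartheta=\arg(\frac12(1-|x|^2)+ix_3)\in(-\frac\pi2,\frac\pi2)$ satisfies $|\na\vartheta|^2=\ell^{-2}$ and $\Delta\vartheta=x_3\ell^{-2}$. So $\Delta\vartheta^2\ge2\ell^{-2}$, and the maximum principle gives
\[
0\le\psi_0\le\tfrac12\,10^{-3}\big(\tfrac{\pi^2}4-\vartheta^2\big)\le\tfrac1{100}.
\]

Let $Q$ minimize $\cE$ among maps with datum $G$ and $h:=Q:N\ge\frac1{100}$. This class is nonempty, as one sees by interpolating between $G$ and $N$ near $\pa B_1$ and normalizing. For $0\le\varphi\in C_c^\infty(B_1)$ and small $s\ge0$, the map $(Q+s\varphi N)/|Q+s\varphi N|$ stays in the class. The first variation and \eqref{alg} give, weakly,
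\[
-\Delta h\ge|\na Q|^2h-2|\na Q||\na N|-|\Delta N|-\tfrac1{\sqrt6}\ge|\na Q|^2\big(h-\tfrac1{100}\big)-q-\tfrac1{\sqrt6}.
\]
Set $\psi=h+\psi_0-\frac1{50}-\frac3{10}|x|^2$. Then $\psi\le h-\frac1{100}\le1$. Since $\frac95-\frac1{\sqrt6}>\frac43$,
\[
-\Delta\psi\ge|\na Q|^2\big(h-\tfrac1{100}\big)+\tfrac43\ge\big(|\na Q|^2+\tfrac43\big)\psi .
\]
The first inequality shows that $\psi$ is superharmonic, so $\psi\ge\frac13-\frac1{50}-\frac3{10}=\frac1{75}$. Thus $h\ge\frac1{50}$, the constraint is inactive, and $Q$ solves \eqref{EL} weakly. Testing with $\varphi^2/\psi$ gives
\begin{equation}\label{hardy}
\int|\na\varphi|^2\ge\int\big(|\na Q|^2+\tfrac43\big)\varphi^2\qquad\text{for }\varphi\in H_0^1(B_1).
\end{equation}

Let $Q+\Phi$ be any map in $H^1(B_1,\Sf)$ with datum $G$. Then $Q:\Phi=-\frac12|\Phi|^2$ and $|Q+\frac13\Phi|\le1$. Using \eqref{EL}, then \eqref{alg} and \eqref{hardy}, we obtain
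\begin{align*}
\cE(Q+\Phi)-\cE(Q)&=\int\Big(\tfrac12|\na\Phi|^2-\tfrac12\big(|\na Q|^2-\tr Q^3\big)|\Phi|^2-\tr\big((Q+\tfrac13\Phi)\Phi^2\big)\Big)\\
&\ge\tfrac12\big(\tfrac43-\tfrac3{\sqrt6}\big)\int|\Phi|^2 .
\end{align*}
The constant is positive. So $Q$ is the unique minimizer, and its second variation is positive definite.
\end{proof}

\subsection{A family of boundary data}\label{sub:data}
Let $e_1,e_2,e_3$ be the standard basis, $R_\theta$ the rotation about $e_3$, and $\theta$ the azimuth of $x$. A map is \emph{equivariant} if $Q(R_\theta x)=R_\theta Q(x)R_\theta^T$. A unique minimizer inherits every symmetry of its datum. Put
\[
D_s=\frac{\cos s}{\sqrt6}\diag(-1,-1,2)+\frac{\sin s}{\sqrt2}\diag(-1,1,0).
\]
For $|s|<\pi/3$, the largest eigenvalue of $D_s$ is simple, with eigenvector $e_3$. The tensors $D_{\pi/3}$ and $D_{-\pi/3}$ lie in $\cN$ and have axes $e_1$ and $e_2$.

Fix $O_*\in SO(3)$, and use \eqref{chart} with $(\bff_1,\bff_2,\bff_3)=(O_*e_2,O_*e_3,O_*e_1)$. Let $N_*=O_*D_0O_*^T$ and $\bff=\bff_1+i\bff_2$. On the hemisphere $\{Q:N_*>0\}$ we use the central projection coordinates
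\[
\Gamma(Q)=(X,Y)=\Big(-\frac{\bff^TQ\bff_3}{2\sqrt6\,(Q:N_*)},\ \frac{\bff^TQ\bff}{4\,(Q:N_*)}\Big)\in\C^2 .
\]
At $u=\omega=0$ we have $Q:N_*=\frac12$. Expanding \eqref{chart} gives
\begin{equation}\label{XY}
u=X+O(|X|^2+|Y|^2),\qquad\omega=Y+\sqrt6X^2+O(|X|^3+|X||Y|+|Y|^2).
\end{equation}
Also $\Gamma^{-1}(0,-\e)=O_*D_{s_\e}O_*^T$, where $s_\e\uparrow\pi/3$ as $\e\downarrow0$.

\emph{The background datum.} Choose a path $c_\e(x_3)$, $-1\le x_3\le1$, Lipschitz uniformly in $\e$, as follows.
\begin{itemize}
\item It equals $D_0$ on $[-1,-\frac12]$ and on $[\frac34,1]$.
\item On $[-\frac12,\frac12]$ it moves along $D_s$ from $D_0$ to $D_{s_\e}$ and back. It equals $D_{s_\e}$ on $[-\frac14,\frac14]$.
\item On $[\frac12,\frac34]$ it moves along $D_s$ to $D_{s_0}$, with $s_0$ slightly larger than $-\pi/3$. It then conjugates $D_{s_0}$ by rotations about $e_2$ through a total angle $\pi$, and returns along $D_s$ to $D_0$.
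\end{itemize}
Since $D_{-\pi/3}$ is invariant under rotations about $e_2$, we can arrange $c_\e:D_0\ge\frac25$. Along the path, $\beta>-1$, $e_2$ is an eigenvector, and the leading eigenvector makes a half turn in the $(e_1,e_3)$-plane. Therefore the leading eigenvector of $R_\theta c_\e(x_3)R_\theta^T$ has degree $\pm1$ on $\pa B_1$.

Let $O:\R\to SO(3)$ be smooth, equal to $\Id$ on $(-\infty,1]$ and to $O_*$ on $[2,\infty)$. If $O_*=\Id$, take $O$ constant. Set
\[
M(x)=R_\theta\,O(-\delta\log\ell(x)),\qquad N=MD_0M^T,\qquad G^0_\e=Mc_\e(x_3)M^T .
\]
The map $N$ equals $D_0$ where $\ell\ge e^{-1/\delta}$. Elsewhere, $\ell^2(|\na N|^2+|\Delta N|)\le C(\delta+e^{-1/\delta})$. We fix $\delta$ so small that $N$ satisfies the hypothesis of Lemma \ref{lem:unique}. Then $G^0_\e$ is equivariant, $\beta(G^0_\e)>-1$, and $G^0_\e:N\ge\frac25$. Its degree is still $\pm1$, because the path $O$ can be contracted to its initial point. In a fixed band around the equator, $G^0_\e=R_\theta\Gamma^{-1}(0,-\e)R_\theta^T$.

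\emph{The perturbation.} For small $\rho>0$, let $\e=1/|\log\rho|$, and let $\tau$ be either $\e$ or $\sqrt\e$. Let $\phi=(\phi_1,\phi_2)$ be a smooth $\C^2$-valued function of $y'=(y_2,y_3)$ of one of two kinds. In the \emph{local case}, $\phi=(0,-1)$ outside a compact set. In the \emph{equivariant case}, $\phi$ depends only on $y_3$ and equals $(0,-1)$ for large $|y_3|$. With $x'=(x_2,x_3)$, we replace $G_\e^0$ by
\begin{equation}\label{datum}
R_\theta\,\Gamma^{-1}\big(\tau\phi_1(x'/\rho),\ \e\phi_2(x'/\rho)\big)R_\theta^T .
\end{equation}
We do this near $e_1$ in the local case, and near the whole equator in the equivariant case.

Finally, we apply the heat semigroup of $\pa B_1$ for a short time and normalize. This makes the datum analytic and preserves its symmetries. We choose the time so that the datum moves by at most $\rho$ and all strict pointwise inequalities persist. For a compact family of profiles $\phi$, we use one time for the whole family. By Lemma \ref{lem:unique}, the resulting datum has a unique minimizer $Q_{\rho,\phi}$ for small $\rho$.

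Let $H\phi$ be the bounded harmonic extension of $\phi$ to $\{y_1<0\}$.

\begin{lemma}\label{lem:blow}
As $\rho\to0$,
\[
\big(\tau^{-1}X,\ \e^{-1}Y\big)\big(Q_{\rho,\phi}(e_1+\rho y)\big)\longrightarrow H\phi(y)\qquad\text{in }C^\infty_{\rm loc}(\{y_1<0\}).
\]
The convergence is uniform for $\phi$ in a bounded subset of a finite dimensional affine space of profiles.
\end{lemma}

\begin{proof}
It suffices to consider sequences $\rho\to0$ with profiles converging uniformly to $\phi$. Let $Q$ denote the corresponding minimizers. Fix $r$ so small that, on $\Omega=B_1\cap B_r(e_1)$, we have $|N-N_*|\le\frac1{100}$, and \eqref{datum} describes the unsmoothed datum on $\pa B_1\cap\pa\Omega$. Then $h=Q:N_*\in[\frac1{100},1]$ on $\Omega$.

Each real component of $\Gamma(Q)$ has the form $V=(Q:A)/h$ with $A$ constant. By \eqref{EL},
\begin{equation}\label{div}
\operatorname{div}(h^2\na V)=(Q:A)(F(Q):N_*)-h\,(F(Q):A).
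\end{equation}
The right side is bounded. Let $\tilde\phi$ be the component of $\phi$ corresponding to $V$, and let $\tilde\tau\in\{\tau,\e\}$ be its amplitude. Since $|R_\theta-\Id|\le C|x-e_1|$ and $V$ is bounded,
\[
|V-\tilde\tau\tilde\phi(x'/\rho)|\le C|x-e_1|+o(\tilde\tau)\qquad\text{on }\pa\Omega .
\]

Write $V=V'+V''$, where $\operatorname{div}(h^2\na V')=0$ and $V'=\tilde\tau\tilde\phi(x'/\rho)$ on $\pa\Omega$. The domain $\Omega$ is convex and the operator is uniformly elliptic. The maximum principle and the boundary H\"older estimate \cite[Theorem 8.27]{GT} give $|V''|\le C|x-e_1|^\alpha+o(\tilde\tau)$, with $C$ and $\alpha>0$ independent of $\rho$. As $\rho^\alpha=o(\e)$, the function $V''(e_1+\rho y)/\tilde\tau$ tends to zero uniformly on bounded sets. The same two results, with the interior H\"older estimate, show that $V'(e_1+\rho y)/\tilde\tau$ is bounded and locally equicontinuous up to the boundary. In particular, $\Gamma(Q)\to0$ and $h\to\frac12$ locally uniformly in the variable $y$.

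After rescaling, the right side of \eqref{div} gains a factor $\rho^2$. It and $h$ are smooth functions of $\Gamma(Q)$. Interior H\"older and Schauder estimates therefore give bounds in $C^\infty_{\rm loc}$, first for $\Gamma(Q)$ and then for $V/\tilde\tau$. Every limit of $V/\tilde\tau$ is bounded, harmonic, and continuous up to $\{y_1=0\}$ with boundary values $\tilde\phi$. Hence it equals $H\tilde\phi$.
\end{proof}

\subsection{Prescribing the Taylor expansion}
Fix $k\ge1$ and put $x_\rho=(1-\rho)e_1$. In the local case, let $\pi_d$ be any linear projection from the homogeneous polynomials of degree $d$ onto $\cP_d$. In the equivariant case, use the variables $z=x_1+ix_3$ and $t=x_2$ after translating the base point to $0$. There we let $\pi_d$ keep only the monomials $z^d$ and $\bar z^d$. Set $\Pi=\sum_{d\le k}\pi_dT_d$, and let $\mathcal V$ be the space of pairs of polynomials in the range of $\Pi$.

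\begin{prop}\label{prop:jet}
Let $A_\rho$ be a bounded family in $\mathcal V$ with $A_\rho(0)=0$. For all small $\rho$, there is an admissible datum whose minimizer is unique and satisfies $\Pi(u,\omega)=A_\rho$ at $x_\rho$. In the equivariant case, the minimizer is equivariant.
\end{prop}

\begin{proof}
We expand harmonic extensions at $y=-e_1$. In the equivariant case, all boundary functions depend on $y_3$ only. We use the fact that bounded weak-$*$ convergence of boundary functions implies $C^\infty_{\rm loc}$ convergence of their extensions.

Consider the polynomials $\Pi H\varphi$ with $\varphi\in C_c^\infty$. They form a finite dimensional space. By approximation, it contains $\Pi e^{\eta\cdot y}$ for $\eta=(|\zeta|,i\zeta)$, where $\zeta\in\R^2$ in the local case and $\zeta=(0,\zeta_3)$ in the equivariant case. Scaling $\zeta$ separates the degrees, so it contains the powers $(\eta\cdot y)^d$, $d\le k$. These span the range of $\pi_d$. Hence there is a linear map $a\mapsto\phi^a$ from $\mathcal V$ to pairs of $C_c^\infty$ functions with $\Pi H\phi^a=a$. Fix $r_0>0$ such that $|\phi^a|\le\frac12$ for $|a|\le r_0$.

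Let $\chi_T=Ty_3\,\chi_0(y'/T)$, where $\chi_0$ is a real cutoff equal to $1$ near $0$. Then $e^{i\chi_T}\to0$ weakly-$*$ as $T\to\infty$. Fix $\chi=\chi_T$ such that $a_0=\Pi H(0,e^{i\chi})$ satisfies $|a_0|<r_0/2$.

We use the construction of Section \ref{sub:data} with $\tau=\e$ and
\[
\phi=\phi^a-(0,e^{i\chi}),\qquad|a|\le r_0 .
\]
Along the homotopy $s\phi^a-(0,e^{is\chi})$, $0\le s\le1$, we have $|\phi_2|\ge\frac12$. By \eqref{XY}, the tensor $\Gamma^{-1}(\e\phi)$ has $\omega=\e\phi_2+O(\e^2)\ne0$. So the datum is homotopic to $G_\e^0$ within $\{\beta>-1\}$, and it is admissible.

Let $(u,\omega)$ be the coordinates of $Q_{\rho,\phi}$ near $x_\rho$, and set
\[
\Theta_\rho(a)=\e^{-1}\,\Pi\big[(u,\omega)(x_\rho+\rho\,\cdot)\big]-\e^{-1}A_\rho(\rho\,\cdot).
\]
This map is continuous, by uniqueness, Proposition \ref{prop:reg} and interior regularity. Its last term is $O(\rho/\e)$. By Lemma \ref{lem:blow} and \eqref{XY}, $\Theta_\rho(a)\to a-a_0$ uniformly for $|a|\le r_0$. For small $\rho$, the map $a\mapsto a-\Theta_\rho(a)$ thus sends this ball into itself. Brouwer's theorem gives a zero of $\Theta_\rho$. Since $\Pi$ commutes with dilations, this proves the claim.
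\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
The last assertion is Lemma \ref{lem:elem}(i). We take $x_\rho$ as the origin, and write $k'$ for the minimum of $k$ and the vanishing order of $\omega$.

\emph{Points.} For $P$ as in \eqref{list}, let $u_*=6^{-1/4}f$ or $u_*=(\xi\cdot x)^j+g/(2\sqrt6)$, respectively. Then $u_*$ is harmonic and $2\sqrt6\,\na u_*\cdot\na u_*=\Delta P+O(|x|^{k-1})$. Apply Proposition \ref{prop:jet} in the local case with $A_\rho=(u_*,\pi_kP)$.

By Lemma \ref{lem:system}, the terms $T_du$ with $d\le k'$ are harmonic. They equal their projections, so $u=u_*+O(|x|^{k'+1})$. Lemma \ref{lem:system} now shows that $T_{k'}(\omega-P)$ is harmonic. Its projection is zero, so it vanishes. Hence $k'=k$ and $T_k\omega=P$.

\emph{Circles.} We use the equivariant case. Let $C$ be the orbit of $x_\rho$ under the rotations $R_\theta$. It has the form $z=\kappa t^2+O(t^3)$ with $\kappa=-1/(2(1-\rho))$.

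Let $Q^0$ be an equivariant solution of \eqref{EL} near $C$, with $Q^0(x_\rho)=Q(x_\rho)$. Let $W$ be the difference of the coordinates $(u,\omega)$ of $Q$ and $Q^0$. In coordinates, \eqref{EL} is a semilinear system, so $|\Delta W|\le C_0(|W|+|\na W|)$. The first nonzero Taylor term of $W$ is therefore harmonic. It is independent of $t$, by equivariance and Lemma \ref{lem:elem}(iii). So if its degree is at most $k$, it is also the first nonzero term of $\Pi W$. We use this observation in three cases.

For (I), take $O_*=\Id$ and $Q^0=-\sqrt{3/2}\,(x\otimes x/|x|^2-\frac13\Id)$, in the original variables. This solves \eqref{EL} away from the center of the ball. It has $\omega^0=0$ and $u^0=(x_2+ix_3)/(|x|+x_1)$. Thus $\na u^0\cdot\na u^0=0$, and $\na u^0(x_\rho)=(0,1,i)/(2(1-\rho))$. Choose $g$ in the range of $\pi_{k-1}$ as follows:
\begin{itemize}
\item for $k=1$, let $g=0$;
\item for $k=2$, let $g=\alpha\operatorname{Re}z$ with $2\sqrt6\,\alpha^2=\Delta P$;
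\item for $k\ge3$, solve $4\sqrt6\,\na u^0(x_\rho)\cdot\na g=\Delta P$, which is possible because $\Delta P$ is a combination of $z^{k-2}$ and $\bar z^{k-2}$.
\end{itemize}
With $A_\rho=(\Pi u^0+g,\pi_kP)$, we get $u=u^0+g+O(|x|^k)$. So \eqref{source} holds.

For (II) and (III), choose $O_*$ with $\bff_3=e_3$, and let $Q^0$ be the constant solution $-D_0$. For (II) we may assume $c\ne0$. Take $A_\rho=(\alpha(z^j+\bar z^j),\pi_kP)$ with $2\sqrt6\,\alpha^2=c$. Then $u=\alpha(z^j+\bar z^j)+O(|x|^{j+1})$, and \eqref{source} holds again. For (III), take
\[
A_\rho=(\gamma z^j+\mu\bar z^{j+1},\ \pi_kP),\qquad\tfrac{\sqrt6}2\gamma^2\kappa=b,\qquad2\sqrt6\,\gamma\mu=c .
\]
Then $u=\gamma z^j+O(|x|^{j+1})$, so $\na u\cdot\na u=O(|x|^{k-2})$.

In all three cases, $T_{k'}\omega$ is independent of $t$, by equivariance and Lemma \ref{lem:elem}(iii). If $k'<k$, then $T_{k'}\omega$ is harmonic by Lemma \ref{lem:system}. It has zero projection, so it vanishes, a contradiction. Hence $k'=k$. Now $\Delta T_k\omega=\Delta P$, by \eqref{system} in cases (I) and (II), and by Lemma \ref{lem:curv} in case (III). Since $\pi_kT_k\omega=\pi_kP$, we conclude that $T_k\omega=P$. By equivariance, the same holds at every point of $C$.
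\end{proof}

\section{Walls and long defect sets}\label{sec:long}

We first construct a minimizer whose two largest eigenvalues cross along a surface. We then break this surface into many rings.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: a wall.} Use the equivariant case of Section \ref{sub:data} with $O_*=\Id$, $\tau=\sqrt\e$ and
\[
\phi=\big(i\varphi,\ \sqrt6\,\varphi^2-1\big).
\]
Here $\varphi\in C_c^\infty(\R)$ is real and odd, and so large that $\sqrt6\,H(\varphi^2)(-e_1)>1$. By \eqref{XY}, the tensor $\Gamma^{-1}(\tau\phi_1,\e\phi_2)$ has $\omega=-\e+O(\e^{3/2})$. The same holds with $\varphi$ replaced by $s\varphi$, $0\le s\le1$. So the datum is admissible for small $\rho$.

Since $\phi_1$ is imaginary and $\phi_2$ is real, this tensor has $e_2$ as an eigenvector. So does $c_\e$. The datum and its minimizer are therefore also symmetric under the reflection $x_2\mapsto-x_2$. On the plane $x_2=0$, the minimizer then has $e_2$ as an eigenvector, and $\omega$ is real there.

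By Lemma \ref{lem:blow} and \eqref{XY},
\[
\e^{-1}\omega\big(Q_{\rho,\phi}(e_1+\rho y)\big)\longrightarrow\sqrt6\,\big(H(\varphi^2)-(H\varphi)^2\big)-1
\]
locally uniformly. On the $y_1$-axis, $H\varphi=0$. So the limit is positive at $-e_1$ and negative at $-Re_1$ for large $R$. Fix a small $\rho$, and call the datum $G_*$ and the minimizer $Q_*$.

In cylindrical coordinates $(r,\theta,x_3)$, define $\tilde\omega_Q(x)=\omega(R_\theta^TQ(x)R_\theta)$. We have found a solid torus
\[
\mathcal T=\{r_1\le r\le r_2,\ |x_3|\le s_1\}\subset B_1,\qquad r_1>0,
\]
on which $\tilde\omega_{Q_*}$ is defined and real. It is negative on $r=r_1$ and positive on $r=r_2$. Every horizontal radial segment of $\mathcal T$ thus meets $\cZ(Q_*)$. Projecting onto the cylinder $r=r_1$ gives $\mathcal H^2(\cZ(Q_*))>0$.

\emph{Step 2: breaking the wall.} Fix $m$, and choose heights $-s_1=t_0<\dots<t_m=s_1$. Let $\Sigma$ be the union of the flat annuli $\Sigma_l=\mathcal T\cap\{x_3=t_l\}$. It satisfies the hypotheses of Lemma \ref{lem:runge}(ii). Since $\operatorname{Im}\omega$ is a coordinate function, that lemma gives a solution of $L\Phi=0$ at $Q_*$, with boundary values $a^\top$, along which the variation of $(-1)^l\operatorname{Im}\tilde\omega$ is positive on $\Sigma_l$ for every $l$.

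By Lemma \ref{lem:unique}, $L$ has trivial Dirichlet kernel. The implicit function theorem gives a smooth branch of solutions $Q^s$ with data $(G_*)_{sa}$, such that $Q^0=Q_*$ and $\pa_sQ^s|_{s=0}=\Phi$. By Proposition \ref{prop:reg} and Lemma \ref{lem:unique}, $Q^s$ is the unique minimizer for small $s$. For all small $s>0$, the map $Q=Q^s$ satisfies
\begin{equation}\label{signs}
\begin{gathered}
\operatorname{Re}\tilde\omega_Q<0\ \text{ on }\mathcal T\cap\{r=r_1\},\qquad\operatorname{Re}\tilde\omega_Q>0\ \text{ on }\mathcal T\cap\{r=r_2\},\\
(-1)^l\operatorname{Im}\tilde\omega_Q>0\ \text{ on }\Sigma_l,\qquad 0\le l\le m.
\end{gathered}
\end{equation}
These conditions are open, and so is the hypothesis of Lemma \ref{lem:unique}. By Theorem \ref{thm2} and Proposition \ref{prop:reg}, we can therefore choose an admissible $G_m$ with $\|G_m-G_*\|_{C^{m+3}}\le1/m$ whose unique minimizer $Q_m$ is transverse to $\cN$ and satisfies \eqref{signs}. Proposition \ref{prop:reg} gives $Q_m\to Q_*$ in $C^2(\overline B_1)$.

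\emph{Step 3: counting.} The annuli cut $\mathcal T$ into $m$ solid tori. By \eqref{signs}, their boundaries do not meet $\cZ(Q_m)$, and $\tilde\omega_{Q_m}$ has winding number $\pm1$ around each of their meridian rectangles. By Lemma \ref{lem:elem}(ii), each such rectangle meets $\cS(Q_m)$. So each solid torus contains a component of $\cS(Q_m)$. Moreover, the $1$-Lipschitz map $(r,\theta,x_3)\mapsto(r_1,\theta,0)$ sends the part of $\cS(Q_m)$ in that solid torus onto a circle of radius $r_1$. Hence $\mathcal H^1(\cS(Q_m))\ge2\pi r_1m$.
\end{proof}

\begin{rmk}
Both perturbations in Step 2 have the form $G\mapsto G_a$, with $a$ an arbitrarily small polynomial. One can therefore arrange that $G_m\to G_*$ uniformly on a fixed complex neighborhood of $\pa B_1$. So analytic norms of the datum do not control the length either.
\end{rmk}

\end{document}
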